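\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[a4paper, hmargin=2.7cm, vmargin=2.3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Niv}{\mathsf{N}}
\newcommand{\mc}{\mathcal}
\newcommand{\ci}{\mathsf{i}}
\newcommand{\cj}{\mathsf{j}}
\newcommand{\ck}{\mathsf{k}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\define}{\textit}

\begin{document}

\title[Nivat's conjecture for tilings]{Nivat's Conjecture for Tilings:\\ A Classification by Cardinality}
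\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tiling of $\Z^d$ by translates of a finite cluster $F$ has low complexity with respect to the window $-F$.
Khetan found a planar cluster of full affine span with $8$ cells, and a tiling by it whose orbit closure has no $1$-periodic point.
He showed that this cannot happen with $p^2$ cells, $p$ prime, and left the case of $6$ cells open.
We determine all cardinalities for which it can happen.

In the plane it happens exactly when the cardinality has at least three prime factors, counted with multiplicity.
For all other cardinalities, including $6$, every tiling by a cluster of full affine span is itself $1$-periodic.
If all dimensions are allowed, it happens for every composite cardinality except $4$, $6$ and $9$, and it then happens already in $\Z^3$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
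\label{section:introduction}

\subsection{Low complexity and Nivat's conjecture}

A \define{configuration} is a map $c$ from $\Z^d$ to a finite alphabet.
If a configuration shows few patterns through a finite window, one expects it to repeat.
The following definitions make both halves of this sentence precise.

\begin{definition}[Low complexity]
Let $D\subseteq\Z^d$ be finite.
We say that $c$ has \define{low complexity} with respect to the \define{window} $D$ if there are at most $|D|$ different maps $D\ni x\mapsto c(x+v)$ as $v$ runs through $\Z^d$.
\end{definition}

\begin{definition}[Periodicity and orbit closure]
A \define{period} of $c$ is a vector $v$ such that $c(x+v)=c(x)$ for every $x$.
We call $c$ \define{$1$-periodic} if it has a nonzero period, and \define{fully periodic} if its periods form a subgroup of finite index.
The \define{orbit closure} of $c$ consists of the pointwise limits of translates of $c$.
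\end{definition}

Nivat \cite{nivat} conjectured that a configuration on $\Z^2$ of low complexity with respect to a rectangle is $1$-periodic.
Cyr and Kra \cite{cyr_kra} proved this when the number of patterns is at most half the area of the rectangle.
Kari and Szabados \cite{kari_szabados} showed that low complexity with respect to any window makes an integer-valued configuration a sum of $1$-periodic functions.
Kari and Moutot \cite{kari_moutot} showed that, for a convex planar window, the orbit closure contains a $1$-periodic configuration.

For general windows these periodicity statements fail for a simple reason.
If the window lies in a coset of a proper sublattice, then the cosets can be coloured independently of one another \cite{cassaigne}.
The next definition excludes this.

\begin{definition}[Affine span]
For a finite set $E\subseteq\Z^d$, let $H_E$ be the group generated by $E-E$.
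We say that $E$ has \define{full affine span} if $H_E=\Z^d$.
\end{definition}

Kari and Moutot asked whether sublattices are the only obstruction.
Khetan \cite{khetan} used tilings to show that full affine span does not restore periodicity.

\subsection{Tilings as low-complexity configurations}

\begin{definition}[Tiling]
A \define{cluster} is a nonempty finite set $F\subseteq\Z^d$.
A set $T\subseteq\Z^d$ is an \define{$F$-tiling} if each point of $\Z^d$ can be written in exactly one way as $f+t$ with $f\in F$ and $t\in T$.
The points of $T$ are its \define{anchors}.
\end{definition}

We identify $T$ with its indicator $1_T$.
Each translate of $-F$ contains exactly one anchor, so $T$ has low complexity with respect to $-F$.
This condition is local, so the orbit closure of $T$ consists of $F$-tilings.
The question of Kari and Moutot, restricted to tilings, is therefore whether the following statement holds.

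\begin{definition}[The statement $\Niv(n,d)$]
For every cluster $F\subseteq\Z^d$ of full affine span with $|F|=n$, and every $F$-tiling $T$, the orbit closure of $T$ contains a $1$-periodic tiling.
\end{definition}

The statement is vacuous if $d\ge n$, and it is true if $d=1$ because every tiling of $\Z$ is periodic \cite{newman}.
Szegedy \cite{szegedy} proved it for prime $n$ and all $d$.
Khetan \cite{khetan} disproved $\Niv(8,2)$, proved $\Niv(p^2,2)$ for every prime $p$, and left $\Niv(6,2)$ open.

\subsection{Results}

Prime factors are always counted with multiplicity.
Our first theorem settles the planar problem for every cardinality.

\begin{theorem}[The plane]
\label{theorem:plane}
Let $n\ge 3$.
\begin{enumerate}[(1)]
\item If $n$ has at most two prime factors, then every tiling of $\Z^2$ by a cluster of full affine span with $n$ cells is $1$-periodic.
\item If $n$ has at least three prime factors, then $\Niv(n,2)$ is false.
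\end{enumerate}
\end{theorem}

Thus $\Niv(6,2)$ holds, and Khetan's cluster has the least possible cardinality.
Part (1) is also new for $n=p^2$, since it gives a period of the tiling itself.

The answer changes in higher dimensions, where only three composite cardinalities remain.

\begin{theorem}[All dimensions]
\label{theorem:all dimensions}
Let $n\ge2$.
Then $\Niv(n,d)$ holds for every $d$ if and only if $n$ is prime or $n\in\set{4,6,9}$.
For every other $n$, it is false for $d=3$, $4$ and $5$.
\end{theorem}

The negative halves of both theorems are contained in the following one.

\begin{theorem}[Counterexamples]
\label{theorem:counterexamples}
The statement $\Niv(n,d)$ is false in each of the following cases.
\begin{enumerate}[(1)]
\item $n$ has at least three prime factors and $2\le d\le n-1$.
\item $n=pq$ with $p,q$ prime, $p\ge5$, and $3\le d\le p+q-2$.
\end{enumerate}
\end{theorem}

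Together these results decide $\Niv(n,d)$ for all $n$ when $d\le5$, and for all but finitely many $n$ in each higher dimension.
The undecided pairs are listed in \S\ref{subsection:open}.

The statement $\Niv(n,d)$ concerns every tiling by a cluster, while the periodic tiling problem asks only for one fully periodic tiling.
Such a tiling exists for every planar cluster that tiles, by Bhattacharya \cite{bhattacharya}, but need not exist in high dimension, by Greenfeld and Tao \cite{greenfeld_tao_counterexample}.
It exists in every dimension when the cardinality is $4$, by Szegedy \cite{szegedy}, and when it is $9$ or twice an odd prime, by Tan and Zhang \cite{tan_zhang}.
Those theorems do not place a periodic tiling in a prescribed orbit closure.
Indeed, Theorem~\ref{theorem:counterexamples} shows that this is impossible in general for cardinality $10$.
Greenfeld and Tao \cite{greenfeld_tao_structure} also proved that every planar tiling is a finite union of $1$-periodic sets.

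Several of our ingredients come from earlier work.
The idea of combining two families of sliding tiles appears in \cite[\S1.3]{greenfeld_tao_structure} and in \cite{khetan}.
The use of dilations to split a cluster into vanishing sums goes back to \cite{szegedy,bhattacharya}, and is carried out for cardinalities $2q$ and $9$ in \cite{tan_zhang}.
The decomposition in Lemma~\ref{lemma:waves} follows the algebraic method of \cite{kari_szabados}.
The reduction of a planar cluster to a product, and Proposition~\ref{proposition:product} for $p=q$, are in \cite{khetan}; our proof of the proposition is different.
Pairs of configurations that agree on a half-space are a standard tool \cite{boyle_lind,kari_moutot}.
The main new step is in \S\ref{section:four six nine}, where we use such a pair to show that a suitable average of a tiling takes only the values $0$ and $1$.

\subsection{On the use of AI}
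This paper was written by an AI system.
Its proofs have not been formally verified.

\section{The Counterexamples}
\label{section:counterexamples}

This section proves Theorem~\ref{theorem:counterexamples}.
Each construction starts with a tiling in which many groups of tiles can be moved independently.
We decide which groups to move by an irrational rotation.
One family of moves may leave some periods intact, so we combine enough families to destroy all of them.

\subsection{Irrational phases}

Let $\chi\colon\R\to\set{0,1}$ be the indicator of $[0,\tfrac12)+\Z$.

\begin{lemma}[A criterion for aperiodicity]
\label{lemma:criterion}
Let $\Gamma\cong\Z^d$, let $\Lambda$ be a subgroup of finite index, and let $T\subseteq\Gamma$.
Suppose that for each nonzero $v\in\Lambda$ there are a coset $x_0+\Lambda$ and a homomorphism $\rho\colon\Gamma\to\R$ such that $\rho(v)$ is irrational and $1_T=\chi\circ\rho$ on $x_0+\Lambda$.
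Then no point of the orbit closure of $T$ is $1$-periodic.
\end{lemma}
\begin{proof}
Suppose that $T'$ in the orbit closure has a period $v\ne0$.
Passing to a multiple, we may assume $v\in\Lambda$.
Take $x_0$ and $\rho$ as in the statement.
Since $\rho(v)$ is irrational, there is an $L$ such that any $L$ consecutive points in an orbit of the rotation by $\rho(v)$ meet both halves of $\R/\Z$.
Hence $1_T$ is nonconstant on $\set{x+v,\dots,x+Lv}$ for every $x\in x_0+\Lambda$.

Let $E$ be a set of coset representatives for $\Lambda$.
Some translate of $T$ agrees with $T'$ on the finite set $E+\set{v,\dots,Lv}$.
Every translate of $E$ meets $x_0+\Lambda$, so this contradicts the previous paragraph.
\end{proof}

\subsection{Product clusters}

\begin{proposition}[Two independent families of moves]
\label{proposition:product counterexample}
Let $F_1\subseteq\Z^{d_1}$ and $F_2\subseteq\Z^{d_2}$ be clusters of full affine span.
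Suppose that each has two different fully periodic tilings, and that the two $F_1$-tilings have an anchor in common.
Then $F_1\times F_2$ has full affine span, and it has a tiling whose orbit closure has no $1$-periodic point.
\end{proposition}
\begin{proof}
The claim about the span is clear.
Let $A,A'$ be the two $F_1$-tilings and $C,C'$ the two $F_2$-tilings.
Put
\[
W=A\cap A',\qquad U=A\setminus W,\qquad U'=A'\setminus W.
\]
One tiling cannot properly contain another, so $W$, $U$ and $C\setminus C'$ are all nonempty.
The translates of $F_1$ anchored in $U$ partition the set $R=\Z^{d_1}\setminus(F_1+W)$, and so do those anchored in $U'$.

Choose homomorphisms $\rho_i\colon\Z^{d_i}\to\R$ that are irrational at every nonzero vector.
Let $U_y$ be $U$ if $\chi(\rho_2(y))=1$, and $U'$ otherwise.
Let $C_x$ be $C$ if $\chi(\rho_1(x))=1$, and $C'$ otherwise.
Define
\[
T=\bigcup_{y\in C}\big(U_y\times\set y\big)\ \cup\ \bigcup_{x\in W}\big(\set x\times C_x\big).
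\]
The tiles anchored in the first union partition $R\times\Z^{d_2}$.
Those anchored in the second partition $(F_1+W)\times\Z^{d_2}$.
So $T$ is a tiling.

Let $\Lambda_1$ be the group of common periods of $A$ and $A'$, and $\Lambda_2$ that of $C$ and $C'$.
The sets $U\times C$ and $W\times(C\setminus C')$ are nonempty unions of cosets of $\Lambda=\Lambda_1\times\Lambda_2$.
On the first, $1_T(x,y)=\chi(\rho_2(y))$.
On the second, $1_T(x,y)=\chi(\rho_1(x))$.
For a nonzero $(v_1,v_2)\in\Lambda$, at least one of $\rho_1(v_1)$ and $\rho_2(v_2)$ is irrational, so Lemma~\ref{lemma:criterion} applies.
\end{proof}

\begin{lemma}[The factors]
\label{lemma:factors}
Let $a\ge2$ and $1\le k\le a-1$.
There is a cluster of full affine span in $\Z^k$ with $a$ cells that has two different fully periodic tilings.
The two tilings can be chosen with a common anchor if $a\ge4$ and $k\ge2$, or if $a$ is composite and $k=1$.
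\end{lemma}
\begin{proof}
Let $e_1,\dots,e_k$ be the standard basis, and define $\lambda\colon\Z^k\to\Z/a\Z$ by $\lambda(e_i)=i$.
If $\lambda$ maps a cluster bijectively onto $\Z/a\Z$, then each coset of $\ker\lambda$ is a tiling by that cluster.
For the first claim, take the cluster $\set{0,e_1,\dots,e_k}\cup\set{ie_1:k<i<a}$.

Suppose $a\ge4$ and $k\ge2$.
Let $\pi$ be the permutation of $\Z/a\Z$ exchanging $2$ and $3$, and define $\lambda'\colon\Z^k\to\Z/a\Z$ by $\lambda'(e_i)=\pi(i)$.
The map $(\lambda,\lambda')$ sends $e_1,e_2$ to $(1,1),(2,3)$, so it is onto $(\Z/a\Z)^2$.
In particular $\ker\lambda\ne\ker\lambda'$.
For $k<i<a$ choose $f_i$ with $(\lambda,\lambda')(f_i)=(i,\pi(i))$.
Both $\lambda$ and $\lambda'$ are bijective on $\set{0,e_1,\dots,e_k,f_{k+1},\dots,f_{a-1}}$.
Their kernels are the required tilings.

Finally, suppose $k=1$ and $a=a_1a_2$ with $a_1,a_2\ge2$.
The cluster
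\[
\set{0,1,\dots,a_1-1}+2a_1\set{0,1,\dots,a_2-1}
\]
contains $0$ and $1$.
It has the two different tilings $\set{0,a_1}+2a\Z$ and $\set{0,3a_1}+2a\Z$.
\end{proof}

\begin{remark}
The smallest planar cluster obtained in this way is $\set{0,1,4,5}\times\set{0,1}$.
In $\Z^3$ one may also take $F_1=\set{0,\pm e_1,\pm e_2}$, with its two lattice tilings, and $F_2=\set{0,1}$.
This cluster has $10$ cells.
The numbers $4$, $6$ and $9$ are exactly the composite numbers with no proper divisor $a\ge4$.
\end{remark}

\subsection{Layered clusters}

Products do not reach the largest dimensions.
When $n=abc$ with $a,b,c\ge2$, we can instead cut space into slabs and use a different family of moves in each slab.

Let $S=\set{0,\dots,a-1}\times\set{0,\dots,b-1}\times\set{0,\dots,c-1}$, with coordinate functions $\ci,\cj,\ck$.
Let $V$ be the space of functions $S\to\Q$ modulo constants, so $\dim V=n-1$.
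We represent each element of $V$ by the function in its class that vanishes at $(0,0,0)$.

\begin{definition}[Frame]
A \define{frame} is a pair $(\alpha,\beta)$ of integer-valued functions on $S$, with moduli $(r,r')$ equal to $(a,b)$ or $(b,a)$, such that
\[
(\alpha\bmod r,\ \beta\bmod r',\ \ck)\colon S\to\Z/r\Z\times\Z/r'\Z\times\set{0,\dots,c-1}
\]
is a bijection.
The \define{blocks} of the frame are the fibres of $(\beta\bmod r',\ck)$.
\end{definition}

\begin{lemma}
\label{lemma:frames}
Let $3\le d\le n-1$.
There are integer-valued functions $\varphi_1,\dots,\varphi_N$ on $S$ and frames $(\alpha_m,\beta_m)$, for $1\le m\le N$, with the following properties.
\begin{enumerate}[(i)]
\item $\varphi_m$ is constant on each block of $(\alpha_m,\beta_m)$.
\item $\ck,\varphi_1,\dots,\varphi_N$ span a subspace $L\subseteq V$ of dimension $d$, and $L$ contains $\ci$, $\cj$ and every $\alpha_m$ and $\beta_m$.
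\end{enumerate}
\end{lemma}
\begin{proof}
We make one long list and then take an initial segment of it.
Start with $\varphi_1=\cj$, paired with the frame $(\ci,\cj)$, and $\varphi_2=\ci$, paired with the frame $(\cj,\ci)$.
Together with $\ck$ these span a space of dimension $3$.
Next list the indicators of all blocks of these two frames, each paired with its own frame.

Finally, run through the pairs $x=(i,j,k)$ and $x'=(i,j',k)$ with $j\ne j'$.
Exchanging the values of $\cj$ at $x$ and $x'$ gives a frame $(\ci,\beta)$, where $\beta=\cj+(j'-j)(1_{\set x}-1_{\set{x'}})$.
List the indicator of its block containing $x'$, paired with this frame.
This indicator is the sum of $1_{\set{x'}}-1_{\set x}$ and a block indicator listed earlier.
So once it has been listed, the span contains $1_{\set{x'}}-1_{\set x}$, and therefore contains $\beta$.

The differences $1_{\set{x'}}-1_{\set x}$ span the functions with sum zero on each block of $(\cj,\ci)$.
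Together with the indicators of those blocks, they span $V$.
Each new entry raises the dimension by at most one, so some initial segment gives dimension $d$.
\end{proof}

\begin{proposition}
\label{proposition:layers}
If $n=abc$ with $a,b,c\ge2$, and $3\le d\le n-1$, then $\Niv(n,d)$ is false.
\end{proposition}
\begin{proof}
Take the data of Lemma~\ref{lemma:frames}, and let $(r_m,r_m')$ be the moduli of the $m$-th frame.
The map $(\ck,\varphi_1,\dots,\varphi_N)\colon S\to\Z^{N+1}$ is injective, since $L$ contains $\ci,\cj,\ck$.
Let $F$ be its image and $\Gamma$ the group generated by $F$.
Then $\Gamma\cong\Z^d$, and since $0\in F$, the cluster $F$ has full affine span in $\Gamma$.
Identify $S$ with $F$.
Each integer-valued function in $L$ extends uniquely to a homomorphism $\Gamma\to\Z$, which we denote by the same letter.

Put $\rho_m=\sqrt2\,\varphi_m+\sqrt3\,\ck$.
For $t\in\Z$, take $m\equiv t\pmod N$ and define
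\[
T_t=\big\{x\in\Gamma:\ \ck(x)=ct,\quad \beta_m(x)\equiv0\ (\mathrm{mod}\ r_m'),\quad \alpha_m(x)\equiv1-\chi(\rho_m(x))\ (\mathrm{mod}\ r_m)\big\}.
\]
Let $y$ lie in the slab $ct\le\ck(y)<ct+c$.
We claim that $y-f\in T_t$ for exactly one $f\in F$.
The first two conditions say that $f$ lies in one particular block of the $m$-th frame.
On that block $\rho_m(y-f)$ is constant and $\alpha_m$ takes each residue once.
So the third condition selects one $f$, as claimed.
The set $F+T_t$ lies in this slab, so $T=\bigcup_tT_t$ is an $F$-tiling.

Let $\Lambda=Nn\Gamma$, and let $v\in\Lambda$ be nonzero.
Then $(\varphi_m(v),\ck(v))\ne(0,0)$ for some $m$, and $\rho_m(v)$ is irrational for this $m$.
Choose $x_0$ with $\ck(x_0)=cm$, $r_m\mid\alpha_m(x_0)$ and $r_m'\mid\beta_m(x_0)$.
Such a point is obtained by subtracting a suitable $f\in F$ from any point with $\ck=cm$.
On $x_0+\Lambda$ we have $1_T=\chi\circ\rho_m$, so Lemma~\ref{lemma:criterion} applies.
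\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:counterexamples}]
Part (1) for $d\ge3$ is Proposition~\ref{proposition:layers}.
For $d=2$, write $n=ab$ with $a$ composite and $b\ge2$, and apply Lemma~\ref{lemma:factors} and Proposition~\ref{proposition:product counterexample} with $d_1=d_2=1$.
For part (2), write $d=d_1+d_2$ with $2\le d_1\le p-1$ and $1\le d_2\le q-1$, and apply the same two results with $|F_1|=p$ and $|F_2|=q$.
\end{proof}

\section{Clusters with at Most Two Prime Factors}
\label{section:two primes}

When $|F|$ has at most two prime factors, every tiling is a sum of finitely many periodic functions, each attached to a partition of $F$ into blocks of prime size.
We prove this in every dimension and then deduce Theorem~\ref{theorem:plane}.

Let $\Gamma\cong\Z^d$.
The group ring $\C[\Gamma]$ acts on functions by $(X^vg)(x)=g(x-v)$.
For a finite set $E\subseteq\Gamma$ and an integer $s\ge1$, put
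\[
E^{(s)}=\sum_{e\in E}X^{se}.
\]
Thus $T$ is an $F$-tiling if and only if $F^{(1)}1_T=1$.
We write $\mu_r$ for the group of $r$-th roots of unity.

\subsection{Arithmetic preparations}

We quote two known results.

\begin{theorem}[Dilation lemma {\cite[Corollary~11]{horak_kim}}]
\label{theorem:dilation}
If $T$ is an $F$-tiling of $\Z^d$, then $F^{(s)}1_T=1$ for every $s\ge1$ coprime to $|F|$.
\end{theorem}

\begin{theorem}[Vanishing sums {\cite[Theorem~3.3]{lam_leung}}]
\label{theorem:vanishing sums}
Suppose that $n$ has at most two distinct prime divisors.
Every finite multiset of $n$-th roots of unity with sum zero is a disjoint union of sets $\zeta\mu_r$, where $r$ is a prime dividing $n$.
\end{theorem}

\begin{lemma}[Splitting into cycles]
\label{lemma:cycles}
Let $n=|F|$ be a prime or a product of two primes.
Let $z\colon\Gamma\to\C^\times$ be a homomorphism such that $\sum_{f\in F}z(f)^s=0$ for all positive $s\equiv1\pmod n$.
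Then there are a prime $r\mid n$ and a partition of $F$ into blocks of size $r$ such that $z$ maps each block onto a coset of $\mu_r$.
\end{lemma}
\begin{proof}
We have $\sum_fz(f)\,(z(f)^n)^k=0$ for all $k\ge0$.
Group the points of $F$ by the value of $z(f)^n$.
By the Vandermonde determinant, the sum of $z(f)$ over each group is zero.
Within a group the values differ by $n$-th roots of unity, so Theorem~\ref{theorem:vanishing sums} splits it into blocks of prime size on which $z$ has the required form.
If $n=pq$ with $p\ne q$, and there are $i$ blocks of size $p$ and $j$ of size $q$, then $ip+jq=pq$.
Hence $q\mid i$ and $p\mid j$, which forces $i=0$ or $j=0$.
\end{proof}

\subsection{Decomposition into waves}

An \define{invariant mean} on an abelian group $H$ is a positive, translation-invariant linear functional on the bounded functions on $H$ that sends $1$ to $1$.
Every abelian group has one.

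\begin{definition}[Wave]
Let $H$ be a subgroup of $\Gamma$ and $\theta$ a character of $H$ with values of modulus one.
An \define{$(H,\theta)$-wave} is a bounded function $\phi\colon\Gamma\to\C$ with $X^u\phi=\theta(u)\phi$ for all $u\in H$.
\end{definition}

\begin{lemma}[Wave decomposition]
\label{lemma:waves}
Let $(H_i,\theta_i)$, for $1\le i\le k$, be pairs as above, and let $J$ be an ideal of $\C[\Gamma]$.
Suppose that every common zero $z\colon\Gamma\to\C^\times$ of $J$ restricts to $\theta_i$ on $H_i$ for some $i$.
Then every bounded function $g$ annihilated by $J$ is a sum of $(H_i,\theta_i)$-waves.

If moreover $g$ vanishes on $\set{\xi<0}$ for a homomorphism $\xi\colon\Gamma\to\R$, then only the indices with $\xi(H_i)=0$ are needed.
\end{lemma}
\begin{proof}
Choose any $u_i\in H_i$, and put $P=\prod_i(X^{u_i}-\theta_i(u_i))$.
This polynomial vanishes at every common zero of $J$.
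By the Nullstellensatz some power of $P$ lies in $J$, and so annihilates $g$.

Suppose that $w$ is bounded, $|c|=1$ and $(X^u-c)^2w=0$.
Then $X^{ju}w=c^jw+jc^{j-1}(X^u-c)w$ for all $j\ge1$, so boundedness gives $(X^u-c)w=0$.
Repeated factors can therefore be removed, and we obtain
\begin{equation}
\label{equation:annihilator}
\prod_{i}\big(X^{u_i}-\theta_i(u_i)\big)\,g=0\qquad\text{for all choices of }u_i\in H_i.
\end{equation}

Suppose that $g$ vanishes on $\set{\xi<0}$.
Then every function in $\C[\Gamma]g$ vanishes on some half-space $\set{\xi<t}$.
If $\xi(u)\ne0$, the operator $X^u-c$ is injective on such functions, because $(X^u-c)w=0$ makes $|w|$ periodic along $u$.
So \eqref{equation:annihilator} remains true after deleting every index with $\xi(H_i)\ne0$.

It remains to deduce the decomposition from \eqref{equation:annihilator}, which we do by induction on the number of factors.
With no factors, $g=0$.
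Otherwise take an invariant mean $M$ on $H_1$, and define
\[
(\pi w)(x)=M_{u\in H_1}\big[\theta_1(u)\,w(x+u)\big].
\]
The operator $\pi$ commutes with translations, takes bounded functions to $(H_1,\theta_1)$-waves, and fixes these waves.
For $Q=\prod_{i\ge2}(X^{u_i}-\theta_i(u_i))$, the function $Qg$ is such a wave by \eqref{equation:annihilator}.
Hence $Q(g-\pi g)=Qg-\pi Qg=0$, and the induction hypothesis applies to $g-\pi g$.
\end{proof}

\begin{definition}[Splitting]
A \define{splitting} of $F$ is a pair $(\mc P,\theta)$ of the following kind.
First, $\mc P$ is a partition of $F$ into blocks of one prime size $r$.
Second, $\theta$ is a character of $H_{\mc P}=\sum_{B\in\mc P}H_B$ such that, for each block $B$ and each $b_0\in B$, the map $b\mapsto\theta(b-b_0)$ is a bijection from $B$ onto $\mu_r$.
The \define{waves of the splitting} are the $(H_{\mc P},\theta)$-waves.
\end{definition}

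A cluster has finitely many splittings.
If $\phi$ is a wave of a splitting, then directly from the definition,
\begin{equation}
\label{equation:wave properties}
\phi\text{ is invariant under }rH_{\mc P},\qquad\text{and}\qquad B^{(s)}\phi=0\ \text{ for }B\in\mc P\text{ and }r\nmid s.
\end{equation}
Lemmas~\ref{lemma:cycles} and~\ref{lemma:waves} combine to give the following.

\begin{proposition}
\label{proposition:decomposition}
Let $n=|F|$ be a prime or a product of two primes.
Let $g$ be bounded, with $F^{(s)}g=0$ for all positive $s\equiv1\pmod n$.
Then $g$ is a sum of waves of splittings of $F$.
If $g$ vanishes on $\set{\xi<0}$, then one needs only the splittings for which $\xi$ is constant on every block.
\end{proposition}

By the dilation lemma, this applies to $1_T-1/n$ for any $F$-tiling $T$, and to the difference of any two $F$-tilings.
As a first consequence we recover Szegedy's theorem.

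\begin{lemma}[Prime cardinality]
\label{lemma:prime}
Let $|B|=r$ be prime.
A bounded function annihilated by $B^{(s)}$ for all positive $s\equiv1\pmod r$ is invariant under $rH_B$.
In particular, every $B$-tiling is invariant under $rH_B$.
\end{lemma}
\begin{proof}
Every splitting of $B$ has the single block $B$.
Apply Proposition~\ref{proposition:decomposition} and \eqref{equation:wave properties}.
\end{proof}

\subsection{The plane}

\begin{proposition}[Products of two clusters of prime size]
\label{proposition:product}
Let $p,q$ be primes.
Let $A,B\subseteq\Z$ be complete residue systems modulo $p$ and $q$ respectively, each containing $0$ and generating $\Z$.
Then every $(A\times B)$-tiling $T$ has the period $(p,0)$ or the period $(0,q)$.
\end{proposition}
\begin{proof}
Put $F_1=A\times\set0$ and $F_2=\set0\times B$.
The function $F_1^{(1)}1_T$ is the indicator of an $F_2$-tiling.
By the dilation lemma, $F_2^{(s)}F_1^{(1)}1_T=1$ for all positive $s\equiv1\pmod q$.
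So $F_2^{(s)}1_T$ is the indicator of an $F_1$-tiling, and it has the period $(p,0)$ by Lemma~\ref{lemma:prime}.

Let $T'=T+(p,0)$ and $D=1_T-1_{T'}$.
We have just shown that $F_2^{(s)}D=0$ for all these $s$.
By Lemma~\ref{lemma:prime}, $D$ has the period $(0,q)$.
Since $F_2^{(1)}D=0$, its sum over any $q$ consecutive points of a column is zero.

Suppose that $T$ has neither of the two periods.
Then $D$ takes both values $1$ and $-1$ in some column.
Hence there are $x_0$ and $c\not\equiv c'\pmod q$ with
\[
\set{x_0}\times(c+q\Z)\subseteq T,\qquad \set{x_0}\times(c'+q\Z)\subseteq T'.
\]
The same argument with the coordinates exchanged gives a set $(e+p\Z)\times\set{y_0}$ contained in $T$.
This set is also contained in $T'$.

In the tiling $T$, the point $(x_0,y_0)$ is covered by a tile anchored in $\set{x_0}\times(c+q\Z)$, and by a tile anchored in $(e+p\Z)\times\set{y_0}$.
These must be the same tile, so $y_0\equiv c\pmod q$.
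The same reasoning in $T'$ gives $y_0\equiv c'\pmod q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:plane}]
Part (2) is contained in Theorem~\ref{theorem:counterexamples}, and part (1) for prime $n$ is Lemma~\ref{lemma:prime}.
So let $F\subseteq\Z^2$ have full affine span, let $n=|F|$ be a product of two primes, and let $T$ be an $F$-tiling.
We may assume $0\in F$.

By Proposition~\ref{proposition:decomposition}, $1_T-1/n$ is a finite sum of functions, each invariant under $nH_{\mc P}$ for some splitting $(\mc P,\theta)$.
Each $H_{\mc P}$ has rank one or two.
If no two of those of rank one have different directions, then the groups $nH_{\mc P}$ share a nonzero vector, and this is a period of $T$.

Otherwise there are splittings $(\mc P,\theta)$ and $(\mc P',\theta')$, with block sizes $p$ and $q$, such that $H_{\mc P}=\Z u$ and $H_{\mc P'}=\Z v$ with $u,v$ linearly independent.
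The number $\theta(u)$ is a primitive $p$-th root of unity.
So each block of $\mc P$ is a translate of $Au$ for some complete residue system $A$ modulo $p$, and therefore $\sum_{j<p}X^{ju}$ divides $F^{(1)}$ in $\Z[\Gamma]$.
Likewise $\sum_{j<q}X^{jv}$ divides $F^{(1)}$.

A common divisor of these two polynomials has a Newton polygon that is a summand of two nonparallel segments.
It is therefore a single term, and hence a unit.
Since $\Z[\Gamma]$ has unique factorization, their product divides $F^{(1)}$.
Evaluating at $X=1$ gives $pq\mid n$, so $pq=n$.

Thus $\mc P$ has $q$ blocks and $\mc P'$ has $p$ blocks.
A block of $\mc P$ meets a block of $\mc P'$ in at most one point, and so, by counting, in exactly one.
Let $Au\in\mc P$ and $Bv\in\mc P'$ be the blocks containing $0$.
For $f\in F$, the $\mc P'$-block of $f$ meets $Au$ in a point $au$, and the $\mc P$-block of $f$ meets $Bv$ in a point $bv$.
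Then $f=au+bv$.
Hence $F=Au+Bv$.

Full affine span now implies that $u,v$ is a basis of $\Z^2$ and that $A$ and $B$ each generate $\Z$.
Proposition~\ref{proposition:product}, applied in this basis, gives a nonzero period of $T$.
\end{proof}

\section{Clusters of Cardinality \texorpdfstring{$4$, $6$ and $9$}{4, 6 and 9}}
\label{section:four six nine}

This section proves $\Niv(n,d)$ for $n\in\set{4,6,9}$ and all $d$.
If the orbit closure is infinite, it contains two tilings that agree on a half-space.
Their difference singles out a block $B$ of two or three cells.
Wherever the two tilings differ, translates of $B$ fill a whole coset of $H_B$.
We show that, on average, every coset is then either filled or empty, and this gives a periodic limit.

\subsection{Reduction to the simplex}

We prove the following more precise statement.

\begin{theorem}
\label{theorem:simplex}
Let $n\in\set{4,6,9}$, let $\Gamma=\Z^{n-1}$, and let $F=\set{0,e_1,\dots,e_{n-1}}$.
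The orbit closure of every $F$-tiling contains a tiling with a period $k(f-f')$, where $k\ge1$ and $f,f'$ are distinct points of $F$.
\end{theorem}

This implies $\Niv(n,d)$ for every $d$.
Indeed, let $G=\set{0,g_1,\dots,g_{n-1}}\subseteq\Z^d$ have full affine span, and define the surjection $\pi\colon\Gamma\to\Z^d$ by $\pi(e_i)=g_i$.
If $T$ is a $G$-tiling, then $\pi^{-1}(T)$ is an $F$-tiling.
By compactness, its orbit closure consists of the sets $\pi^{-1}(T')$ with $T'$ in the orbit closure of $T$.
If $\pi^{-1}(T')$ has the period $k(f-f')$, then $T'$ has the period $k(\pi(f)-\pi(f'))$, which is nonzero.

\subsection{Dynamical formulation}
\label{subsection:dynamical}

For the rest of the proof, let $Y$ be the orbit closure of an $F$-tiling of $\Gamma$.
If $Y$ is finite, its points are fully periodic and Theorem~\ref{theorem:simplex} holds.
So assume that $Y$ is infinite.

\begin{lemma}[A half-space pair; compare {\cite{boyle_lind}}]
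\label{lemma:half space}
There are $T_1,T_2\in Y$ and a nonzero homomorphism $\xi\colon\Gamma\to\R$ such that $D=1_{T_1}-1_{T_2}$ vanishes on $\set{\xi<0}$ and $D(0)=1$.
\end{lemma}
\begin{proof}
For each $R$, two distinct points of $Y$ agree on the Euclidean ball of radius $R$ about the origin.
Let $v_R$ be a point of least norm at which they differ.
Translate both by $-v_R$, and order them so that the first contains $0$.
They now agree at every $x$ with $\|x+v_R\|<\|v_R\|$.
Pass to a subsequence along which both tilings converge and $v_R/\|v_R\|$ converges to a vector $w$.
The limits satisfy the lemma with $\xi(x)=\langle w,x\rangle$.
\end{proof}

Fix $T_1$, $T_2$, $\xi$ and $D$.
By Proposition~\ref{proposition:decomposition}, $D$ is a sum of waves of splittings on whose blocks $\xi$ is constant.
At least one such splitting exists, because $D\ne0$.
It has at most three blocks, and $\xi$ is not constant on $F$.
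Hence some level set $B$ of $\xi$ in $F$ is a single block.
Put
\[
r=|B|\in\set{2,3},\qquad F'=F\setminus B.
\]
In every splitting that occurs, $B$ is a union of blocks, so $B$ is itself a block.
By \eqref{equation:wave properties},
\begin{equation}
\label{equation:both annihilate}
B^{(s)}D=0\quad\text{and}\quad (F')^{(s)}D=0\qquad\text{whenever }r\nmid s.
\end{equation}
Translating $F$ does not change its tilings, so we assume from now on that $0\in B$.
The points of $F\setminus\set0$ still form a basis of $\Gamma$.

\begin{lemma}[Filled cosets]
\label{lemma:filled}
If $D(x)\ne0$, then $B^{(1)}1_{T_1}=1$ on all of $x+H_B$.
\end{lemma}
\begin{proof}
There is one character of $H_B$ mapping $B$ onto $\mu_r$ if $r=2$, and there are two, conjugate to each other, if $r=3$.
In either case they have a common kernel $N_B$, and $B$ is a set of coset representatives for $N_B$ in $H_B$.
Every wave occurring in $D$ is invariant under $N_B$, and hence so is $D$.
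By \eqref{equation:both annihilate}, the $r$ values of $D$ on the cosets of $N_B$ in $x+H_B$ have sum zero.
They are not all zero, so one of them is $1$.
Thus $T_1$ contains a coset of $N_B$ in $x+H_B$, and the translates of $B$ anchored there cover $x+H_B$.
\end{proof}

For a subgroup $K\supseteq H_B$ with a chosen invariant mean $M$, define
\[
h_K(x)=M_{u\in K}\big[(B^{(1)}1_{T_1})(x+u)\big].
\]
This is the proportion of $x+K$ covered by $B+T_1$.
We fix a mean on $H_B$ and write $h=h_{H_B}$.
Then $0\le h_K\le1$, the function $h_K$ is invariant under $K$, and by Lemma~\ref{lemma:filled},
\begin{equation}
\label{equation:h is one}
h(x)=1\qquad\text{whenever }D(x)\ne0.
\end{equation}

The dilation lemma gives $F^{(s)}h_K=r$ for $s$ coprime to $n$.
So $h_K-r/n$ is annihilated by these $F^{(s)}$ and by $X^u-1$ for all $u\in K$.
Call a homomorphism $z\colon\Gamma\to\C^\times$ \define{admissible for $K$} if it is trivial on $K$ and satisfies the conclusion of Lemma~\ref{lemma:cycles}.
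In each case below, there are finitely many admissible homomorphisms, each of finite order, and they form a set closed under inversion.
Lemma~\ref{lemma:waves}, with every $H_i$ equal to $\Gamma$, then shows that
\begin{equation}
\label{equation:admissible}
h_K-r/n\ \text{ is a linear combination of the characters admissible for }K.
\end{equation}

\begin{lemma}[From averages to a period]
\label{lemma:limit}
If some $h_K$ takes only the values $0$ and $1$, then $Y$ contains a tiling invariant under $rH_B$.
\end{lemma}
\begin{proof}
Put $g=B^{(1)}1_{T_1}$, which takes values in $\set{0,1}$.
By hypothesis, $M_{u\in K}|g(x+u)-h_K(x)|=0$ for each $x$.
For a finite set $E\subseteq\Gamma$, the nonnegative integer $\sum_{x\in E}|g(x+u)-h_K(x)|$ thus has mean zero.
So it vanishes for some $u=u_E\in K$.
Let $E$ increase to $\Gamma$, and let $T'\in Y$ be a subsequential limit of $T_1-u_E$.
Then $B^{(1)}1_{T'}=h_K$, which is identically $0$ or identically $1$ on each coset of $H_B$.
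On each such coset, $T'$ is therefore empty or a $B$-tiling of the coset.
Now apply Lemma~\ref{lemma:prime} in the group $H_B$.
\end{proof}

\subsection{The three cases}

Put $\omega=e^{2\pi i/3}$.

\begin{proof}[Proof of Theorem~\ref{theorem:simplex}]
By Lemma~\ref{lemma:limit}, it suffices to find a $K$ for which $h_K$ takes only the values $0$ and $1$.
The possibilities for $(n,r)$ are $(4,2)$, $(6,3)$, $(9,3)$ and $(6,2)$.

\medskip\noindent
\emph{Case 1: $(n,r)=(4,2)$ or $(6,3)$.}
Let $z$ be admissible for $H_B$.
It equals $1$ on $B$, so the $n/2$ points of $B$ lie in different blocks of the partition in Lemma~\ref{lemma:cycles}.
These blocks must be pairs, and $z=-1$ on $F'$.
This determines $z$.
By \eqref{equation:admissible}, $h=\frac12+cz$ for a constant $c$.
Since $h(0)=1$ by \eqref{equation:h is one}, we have $c=\frac12$, and $h$ takes only the values $0$ and $1$.

\medskip\noindent
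\emph{Case 2: $(n,r)=(9,3)$.}
Let $z$ be admissible for $H_B$.
Each of the three blocks in Lemma~\ref{lemma:cycles} contains one point of $B$.
So $z$ takes each of the values $\omega$ and $\omega^2$ three times on $F'$.
By \eqref{equation:admissible}, $h$ is invariant under $3\Gamma$, and
\begin{equation}
\label{equation:line sums}
h(x)+h(x+f)+h(x-f)=1\qquad(x\in\Gamma,\ f\in F').
\end{equation}

We first find three points of $F'$ whose differences all have $h=1$.
Fix $f_1\in F'$.
Recall that $D(0)=1$.
Evaluating $(F')^{(1)}D=0$ at $f_1$, and $(F')^{(2)}D=0$ at $2f_1$, gives $f_2,f_3\in F'\setminus\set{f_1}$ with
\[
D(f_1-f_2)=D(2f_1-2f_3)=-1.
\]
Here $f_2\ne f_3$, since otherwise two anchors of $T_2$ would differ by $f_1-f_2$ and their tiles would overlap.

Define $m(i,j,k)=h(if_1+jf_2+kf_3)$ on $(\Z/3\Z)^3$.
This function is nonnegative, and by \eqref{equation:line sums} it has sum $1$ on every line parallel to an axis.
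By \eqref{equation:h is one},
\[
m(0,0,0)=m(1,-1,0)=m(-1,0,1)=1.
\]
A doubly stochastic $3\times3$ matrix with two entries equal to $1$ is a permutation matrix.
Applying this in the planes $k=0$ and $j=0$ gives $m(-1,1,0)=m(1,0,-1)=1$.
The line sums then force $m(-1,1,-1)=m(1,1,-1)=0$, and hence $m(0,1,-1)=1$.
The plane $i=0$ now gives $m(0,-1,1)=1$.
So, with $B'=\set{f_1,f_2,f_3}$, we have $h(f-f')=1$ for all $f,f'\in B'$.

Consider the function
\[
h'(x)=\frac16\Big(\sum_{f,f'\in B'}h(x+f-f')-3h(x)\Big),
\]
which satisfies $h'(0)=1$.
The operation $h\mapsto h'$ multiplies a character $z$ by $\frac16\big(|\sum_{f\in B'}z(f)|^2-3\big)$.
This factor is $1$ if $z$ is constant on $B'$.
It is $0$ for every other admissible $z$, since $|2\omega+\omega^2|^2=3$.
The admissible characters that are constant on $B'$ are $\lambda$ and $\bar\lambda$, where $\lambda=\omega$ on $B'$ and $\lambda=\omega^2$ on $F'\setminus B'$.
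Thus $h'$ is the average of the periodic function $h$ over the cosets of $\ker\lambda$.

The three values of $h'$ are nonnegative and have sum $1$, and one of them equals $1$.
So they are $1,0,0$.
As $0\le h\le1$ and $h$ is fully periodic, it follows that $h=h'$.

\medskip\noindent
\emph{Case 3: $(n,r)=(6,2)$.}
The splittings that can occur in $D$ correspond to the three ways of pairing the four points of $F'$.
So $D$ is a sum of three waves.
Each of them changes sign under translation by $f-f'$ whenever $\set{f,f'}$ is one of its pairs.

Consider one pairing, $\set{f_1,f_2}$ and $\set{f_3,f_4}$, and put
\[
K_0=\Z(f_1-f_2)+\Z(f_3-f_4),\qquad K=H_B\oplus K_0,\qquad v=f_1+f_2-f_3-f_4.
\]
As the mean on $K$, take the fixed mean on $H_B$ followed by any invariant mean on $K_0$.
Then $h_K$ is the mean of $h$ along $K_0$.

A character admissible for $K$ takes values $1,1,\alpha,\alpha,\beta,\beta$ on $F$.
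This multiset is invariant under $\mu_2$ or under $\mu_3$, and hence so is the multiset $\set{1,\alpha,\beta}$.
The first is impossible because three is odd, so $\set{\alpha,\beta}=\set{\omega,\omega^2}$.
The admissible characters are therefore two conjugate characters of order $3$, and they are nontrivial at $v$.
By \eqref{equation:admissible}, $h_K$ takes its values on the three cosets of their kernel, and
\begin{equation}
\label{equation:three values}
h_K(x)+h_K(x+v)+h_K(x+2v)=1\qquad(x\in\Gamma).
\end{equation}
It is thus enough to show that, for some pairing, $h_K$ takes the value $1$.

Since $v=(f_1-f_3)+(f_2-f_4)=(f_1-f_4)+(f_2-f_3)$, the waves of the other two pairings have the period $v$.
So for all $i,j$, the function $y\mapsto D(y+iv)-D(y+jv)$ is a wave of the chosen pairing, and its modulus is constant on cosets of $K_0$.
If it is nonzero at $x$, then \eqref{equation:h is one} gives $h(y+iv)+h(y+jv)\ge1$ for every $y\in x+K_0$.
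Taking the mean, we obtain
\begin{equation}
\label{equation:two cosets}
D(x+iv)\ne D(x+jv)\quad\Longrightarrow\quad h_K(x+iv)+h_K(x+jv)\ge1.
\end{equation}

Suppose that, for some pairing, $D(x)\ne D(x+v)$ at some point $x$.
Then \eqref{equation:three values} and \eqref{equation:two cosets} give $h_K(x+2v)=0$.
The number $D(x+2v)$ differs from at least one of $D(x)$ and $D(x+v)$.
Applying \eqref{equation:two cosets} again, we get $h_K(x)=1$ or $h_K(x+v)=1$, as required.

Otherwise the vectors $v$ of all three pairings are periods of $D$.
Fix $f_1\in F'$.
Evaluating $(F')^{(1)}D=0$ at $f_1$ gives an $f_2\in F'$ with $D(f_1-f_2)=-1$.
Use the pairing that contains $\set{f_1,f_2}$.
Both of the vectors
\begin{align*}
(f_1-f_2)-(f_3-f_4)&=f_1+f_4-f_2-f_3,\\
2(f_1-f_2)&=(f_1+f_3-f_2-f_4)+(f_1+f_4-f_2-f_3)
\end{align*}
are periods of $D$.
Hence $D$ takes only the values $D(0)=1$ and $D(f_1-f_2)=-1$ on $K_0$.
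By \eqref{equation:h is one}, $h=1$ on $K_0$, so $h_K(0)=1$.
This completes the last case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:all dimensions}]
For prime $n$, the statement $\Niv(n,d)$ follows from Lemma~\ref{lemma:prime}.
For $n\in\set{4,6,9}$ it follows from Theorem~\ref{theorem:simplex}.
Any other $n$ either has at least three prime factors, so that $n-1\ge7$, or equals $pq$ with $p\ge5$, so that $p+q-2\ge5$.
In both cases Theorem~\ref{theorem:counterexamples} applies for $d=3,4,5$.
\end{proof}

\subsection{The thresholds, and the open cases}
\label{subsection:open}

The following table collects the results for $2\le d\le n-1$.
\[
\begin{array}{l|l|l}
\text{cardinality }n&\Niv(n,d)\text{ holds}&\Niv(n,d)\text{ fails}\\ \hline
\text{a prime, or }4,\,6,\,9&\text{all }d&\text{never}\\
pq\ge10,\ \ p,q\text{ prime}&d=2&3\le d\le p+q-2\\
\text{three or more prime factors}&\text{never}&\text{all }d
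\end{array}
\]
In particular, no counterexample in any dimension has fewer than $8$ cells.

Two questions are not settled here.
The first is $\Niv(pq,d)$ for $pq\ge10$ and $p+q-1\le d\le pq-1$, the smallest instance being $\Niv(10,6)$.
The second concerns $n\in\set{4,6,9}$ and $d\ge3$.
There we have found a $1$-periodic tiling in the orbit closure, but we have not shown that the given tiling is itself $1$-periodic, as it is in the plane.

\end{document}
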